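# A short proof of the vanishing of $\mathrm{Sha}[p^\infty]$ in the anticyclotomic tower

Claude

*Autonomous unpublished manuscript*

**Abstract:** Let $E/\mathbf Q$ be an elliptic curve for which $E[p]$ is irreducible and the basic Heegner point over an imaginary quadratic field $K$ is not divisible by the odd prime $p$. Under local conditions at $p$, Matar and Nekovář determined the $p$-parts of the Mordell–Weil and Tate–Šafarevič groups of $E$ in all layers of the anticyclotomic $\mathbf Z_p$-extension of $K$. We obtain their theorem from one descent modulo $p$ and a dimension count in $\mathbf F_p[G]$. The proof uses no Selmer complexes, no parity theorem and no control theorem. It needs no assumption on Tamagawa factors, and it applies to all $p$-extensions of $K$ inside a ring class field.

## 0. Introduction

**(0.1)** Throughout, $E/\mathbf Q$ is an elliptic curve of conductor $N$, $p$ is an odd prime, and $K$ is an imaginary quadratic field such that every prime factor of $N$ splits in $K$. For each $m\ge1$ prime to $N$ there is a Heegner point $y_m\in E(H_m)$ over the ring class field of conductor $m$ (see 2.2). Put
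$$y_{K,m}:=\mathrm{Tr}_{H_m/K}(y_m),\qquad y_K:=y_{K,1}.$$
We write $a_q$ for the coefficients of $L(E/\mathbf Q,s)$ and $\eta_K$ for the quadratic character of $K$. The anticyclotomic $\mathbf Z_p$-extension of $K$ is $K_\infty=\bigcup K_n$, where $[K_n:K]=p^n$.

**(0.2)** Kolyvagin [K] showed that, if the Galois image on $E[p]$ is large, then $y_K\notin pE(K)$ forces $\mathrm{rk}\,E(K)=1$ and $\mathrm{Sha}(E/K)[p^\infty]=0$. An account of his proof is in [G]. The work of Cha [Ch], Lawson–Wuthrich [LW] and Matar–Nekovář [MN] reduced the hypothesis on the image to irreducibility.

The main result of [MN] extends this vanishing to $K_\infty$. It is the following statement, with the additional assumption that $p$ does not divide the Tamagawa product $c_{\rm Tam}(E/\mathbf Q)$ ([MN, Thm. 0.22 = Thm. 6.9]).

**(0.3) Theorem (= Theorem 4.5 for $m=1$).** *Assume that $E[p]$ is an irreducible $\mathbf F_p[G_{\mathbf Q}]$-module, that $p\nmid N\,a_p\,(a_p-1)(a_p-\eta_K(p))$ and that $y_K\notin pE(K)$.*

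*(1) If $K\subset L\subset K_\infty$, then $\mathrm{Sha}(E/L)[p^\infty]=0$, and $E(L)\otimes\mathbf Q_p/\mathbf Z_p=\mathrm{Sel}_{p^\infty}(E/L)$ has Pontryagin dual free of rank one over $\mathbf Z_p[[\mathrm{Gal}(L/K)]]$.*

*(2) Each $E(K_n)$ has rank $p^n$. The $\mathbf Z_p[\mathrm{Gal}(K_n/K)]$-module $E(K_n)\otimes\mathbf Z_p$ is free, with basis $\mathrm{Tr}_{H_{p^j}/K_n}(y_{p^j})$ for any $j\geq2$ such that $K_n\subset H_{p^j}$.*

**(0.4)** The proof in [MN] has two halves. The first extends the argument of [G] over $K$, after a study of the possible Galois images. The second passes to $K_\infty$ by means of the duality, control and parity theorems for Selmer complexes in [N]. The recent generalisation to abelian varieties by Mastella, Matar and Zerman [MMZ] follows the same plan and invokes the second half from [MN].

We deduce Theorem 0.3 instead from a statement about a single finite extension.

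**(0.5) Theorem (= Theorem 4.4).** *Assume that $E[p]$ is an irreducible $\mathbf F_p[G_{\mathbf Q}]$-module and that $y_{K,m}\notin pE(K)$ for some $m$ prime to $N$. Let $K\subset L\subset H_m$, with $[L:K]$ a power of $p$. Then $\mathrm{Sha}(E/L)[p^\infty]=0$, and $E(L)\otimes\mathbf Z_p$ is free over $\mathbf Z_p[\mathrm{Gal}(L/K)]$ with basis $\mathrm{Tr}_{H_m/L}(y_m)$.*

The case $m=1$, $L=K$ is the theorem of Kolyvagin in the form [MN, Thm. 0.12(1)]. It is proved here, not quoted.

**(0.6)** The proof rests on three observations.

* Kolyvagin's classes are corestrictions from $H_m$. They therefore bound not only $\mathrm{Sel}_p(E/K)$, but the group of all classes in $H^1(K,E[p])$ that become Selmer over $H_m$. For $G=\mathrm{Gal}(L/K)$ this gives $\dim\mathrm{Sel}_p(E/L)^G\le1$ directly, which replaces the control theorem.
* Such a bound implies $\dim\mathrm{Sel}_p(E/L)\le\#G$. A point whose trace is non-zero modulo $p$ already generates a submodule of dimension $\#G$. This replaces the rest of the Iwasawa theory.
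* The auxiliary primes can be chosen so that all primes dividing $pmN$ split completely in the auxiliary extensions. The descent then requires no local analysis at these primes.

The only properties of Heegner points that we use are the norm and congruence relations recalled in 2.2.

**(0.7)** The results of [MN] for $(K,p)=(\mathbf Q(\sqrt{-3}),3)$, namely [MN, Thm. 0.12(2), Thm. 0.24], are recovered in Corollary 4.6. The irreducibility assumption can also be traded for information about $E$ over $K$.

**(0.8) Theorem (see Theorem 5.2).** *Assume that $E(K)[p]=0$, $\mathrm{rk}\,E(K)=1$, $\mathrm{Sha}(E/K)[p^\infty]=0$ and $p\nmid N\,a_p\,(a_p-1)(a_p-\eta_K(p))\,c_{\rm Tam}(E/\mathbf Q)$.*

*(1) If $y_K\notin pE(K)$, then both conclusions of Theorem 0.3 hold.*

*(2) If $y_K$ has infinite order, then conclusion (1) of Theorem 0.3 holds for $L=K_\infty$.*

Part (1) is [MN, Thm. 0.17]. Part (2) is [MN, Thm. 0.16], except that the factor $a_p-\eta_K(p)$ is absent from the arXiv statement. This matters only for inert $p$, where the proof given there also needs it, in order to verify its condition (A2). We claim nothing without that factor. We do not treat the abstract results on abelian varieties in [MN, §3], which our proof does not need.

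**(0.9)** Several ingredients are borrowed.

* The derivative classes, their local computation and the two-step descent are Kolyvagin's [K], [G]. The explicit cocycle (4.1.3) is McCallum's (see [G, §4]). Descent over ring class fields goes back to Bertolini and Darmon [BD].
* Lemma 3.6 is a variant of a standard argument (cf. [H, §1.6]). The use of an eigencomponent of the Heegner class, in place of a formula for complex conjugation, appears in [MMZ].
* Forcing primes to split by making $S$-units into $p$-th powers at an auxiliary prime is a classical device (cf. [GM]). A similar condition on split auxiliary primes occurs in [No].
* Lemma 1.2 is a standard fact about $p$-groups. For related work on the Galois module structure of Selmer groups see [B] and [BMW]. Lemma 5.1 is a case of Mazur's control theorem [Mz].
* The redundancy of the Tamagawa assumption was anticipated in [MN, 0.19]. Under further hypotheses it also follows from Jetchev's theorem [J].

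**(0.10)** In §1 we prove the freeness criterion, and in §2 we collect the relations between Heegner points. The auxiliary primes are chosen in §3 and the descent is carried out in §4, which completes the proof of Theorems 0.3 and 0.5. Theorem 0.8 is proved in §5, using only §1 and §2.

## 1. Freeness of Mordell–Weil groups and the vanishing of $\mathrm{Sha}[p^\infty]$

**(1.1) Selmer groups.** Write $V:=E[p]$, $e$ for the Weil pairing on $V$, and $\delta$ for all Kummer maps with values in $H^1(-,V)$. Let $k$ be a number field. For a place $v$ of $k$ put $H^1_f(k_v,V):=\delta(E(k_v))$. These local conditions define $\mathrm{Sel}_p(E/k)\subset H^1(k,V)$, and there is an exact sequence
$$0\to E(k)/p\to\mathrm{Sel}_p(E/k)\to\mathrm{Sha}(E/k)[p]\to0.\tag{1.1.1}$$
Over $K_\infty$ all these groups are defined as inductive limits.

The cup product and $e$ give local pairings $\langle\ ,\ \rangle_v$ on $H^1(k_v,V)$. We use the following standard facts [Mi, ch. I].

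* **(D1)** The pairing $\langle\ ,\ \rangle_v$ is perfect, and $H^1_f(k_v,V)$ is its own orthogonal complement.
* **(D2)** If $v\nmid pN$ is finite, then $H^1_f(k_v,V)$ is the group of unramified classes.
* **(D3)** For $x,y\in H^1(k,V)$ one has $\sum_v\langle x,y\rangle_v=0$. For $k'/k$ finite and $y'\in H^1(k',V)$ one has $\langle x,\mathrm{cor}\,y'\rangle_v=\sum_{w\mid v}\langle\mathrm{res}\,x,y'\rangle_w$.

For a finite Galois extension $L/K$ define
$$S(L):=\{s\in H^1(K,V)\mid \mathrm{res}_{L/K}(s)\in\mathrm{Sel}_p(E/L)\}.$$
This group contains $\mathrm{Sel}_p(E/K)$, and $S(L)\subset S(L')$ if $L\subset L'$.

**(1.2) Lemma.** *Let $G$ be a finite $p$-group and $X$ an $\mathbf F_p[G]$-module with $\dim X^G\le1$. If $x\in X$ satisfies $\sum_{g\in G}gx\ne0$, then $X$ is free over $\mathbf F_p[G]$ with basis $x$.*

*Proof.* A non-zero $\mathbf F_p[G]$-module has non-zero invariants. Hence a homomorphism of $\mathbf F_p[G]$-modules is injective as soon as it is injective on invariants.

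This applies to $\mathbf F_p[G]\to X$, $a\mapsto ax$, since $\mathbf F_p[G]^G$ is spanned by $\sum g$. It also applies to $X\to\mathrm{Map}(G,\mathbf F_p)$, $x'\mapsto(g\mapsto f(gx'))$, where $f$ is a linear form on $X$ that is injective on $X^G$. The second injection gives $\dim X\le\#G$, so the first is bijective. ∎

**(1.3) Proposition.** *Assume that $E(K)[p]=0$. Let $L/K$ be a finite Galois extension whose group $G$ is a $p$-group. Then $E(L)[p]=0$ and $S(L)\simeq\mathrm{Sel}_p(E/L)^G$.*

*If, moreover, $\dim S(L)\le1$ and $z\in E(L)$ satisfies $\mathrm{Tr}_{L/K}(z)\notin pE(K)$, then $\mathrm{Sha}(E/L)[p^\infty]=0$ and $E(L)\otimes\mathbf Z_p$ is free over $\mathbf Z_p[G]$ with basis $z$.*

*Proof.* The module $E(L)[p]$ has no non-zero $G$-invariants, so it vanishes. By inflation-restriction, $H^1(K,V)\simeq H^1(L,V)^G$, and this identifies $S(L)$ with $\mathrm{Sel}_p(E/L)^G$.

We have $\sum_g g\,\delta z=\mathrm{res}\,\delta(\mathrm{Tr}_{L/K}z)\ne0$. By Lemma 1.2, the classes $\delta(gz)$, $g\in G$, form an $\mathbf F_p$-basis of $\mathrm{Sel}_p(E/L)$. Now (1.1.1) shows that $\mathrm{Sha}(E/L)[p]=0$ and that the $gz$ form a basis of $E(L)/p$. They therefore form a basis of the finitely generated torsion-free $\mathbf Z_p$-module $E(L)\otimes\mathbf Z_p$. ∎

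**(1.4) Proposition.** *Assume that, for every $n$, $\mathrm{Sha}(E/K_n)[p^\infty]=0$ and $E(K_n)\otimes\mathbf Z_p$ is free of rank one over $\Lambda_n:=\mathbf Z_p[\mathrm{Gal}(K_n/K)]$. Then conclusion (1) of Theorem 0.3 holds.*

*Proof.* The vanishing of $\mathrm{Sha}[p^\infty]$ passes to the inductive limit, and it gives $\mathrm{Sel}_{p^\infty}(E/L)=E(L)\otimes\mathbf Q_p/\mathbf Z_p$.

The dual of $E(K_n)\otimes\mathbf Q_p/\mathbf Z_p$ is $X_n:=\mathrm{Hom}(E(K_n),\mathbf Z_p)$. It is free of rank one over $\Lambda_n$, since $\Lambda_n$ is self-dual. As $E(K_{n+1})[p]=0$, the map $E(K_n)/p\to E(K_{n+1})/p$ is injective, so $X_{n+1}\to X_n$ is surjective. The rings $\Lambda_n$ are local, so any lift of a generator of $X_n$ generates $X_{n+1}$. A compatible system of generators gives $\varprojlim X_n\simeq\varprojlim\Lambda_n$. ∎

## 2. Heegner points

**(2.1) Ring class fields.** Put $O_m:=\mathbf Z+mO_K$ and $u_m:=[O_m^\times:\mathbf Z^\times]$, so that $u_m=1$ for $m>1$. In terms of finite idèles,
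$$\mathrm{Gal}(H_m/K)=\widehat K^\times/K^\times\widehat O_m^\times .$$
The extension $H_m/K$ is unramified outside $m$. The field $H_m$ is Galois over $\mathbf Q$, and every element of $\mathrm{Gal}(H_m/\mathbf Q)$ that is non-trivial on $K$ has order two. For a prime $q$, the degree $[H_{mq}:H_m]$ is $q$ if $q\mid m$, and $(q-\eta_K(q))/u_m$ otherwise. Each $K_n$ lies in $H_{p^j}$ for large $j$.

Let $m>1$, let $\ell\nmid m$ be inert in $K$, and put $\lambda:=\ell O_K$ and $\mathbf F_\lambda:=O_K/\lambda$. Then $\lambda$ splits completely in $H_m$, and its inertia group in $H_{m\ell}/K$ is
$$\mathrm{Gal}(H_{m\ell}/H_m)=\widehat O_m^\times/\widehat O_{m\ell}^\times=\mathbf F_\lambda^\times/\mathbf F_\ell^\times,\tag{2.1.1}$$
a cyclic group of order $\ell+1$.

**(2.2) Norm and congruence relations.** Fix a modular parameterisation $\varphi:X_0(N)\to E$ with $\varphi(i\infty)=0$, and an ideal $\mathcal N$ with $O_K/\mathcal N\simeq\mathbf Z/N\mathbf Z$. For $m$ prime to $N$ let
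$$x_m:=[\mathbf C/O_m\to\mathbf C/(\mathcal N\cap O_m)^{-1}],\qquad y_m:=\varphi(x_m)\in E(H_m).$$
For a prime $q\nmid N$ the norm relations are [PR, §3.1, Prop. 1]
$$u_m\,\mathrm{Tr}_{H_{mq}/H_m}(y_{mq})=\begin{cases}a_qy_m-y_{m/q},&q\mid m,\\ (a_q-\theta)\,y_m,&q\nmid m,\end{cases}\tag{2.2.1}$$
where $\theta$ is a sum of $1+\eta_K(q)$ elements of $\mathrm{Gal}(H_m/K)$. In particular $\theta=0$ for inert $q$.

Let $m>1$ and let $\ell\nmid mN$ be inert. Fix a place of $\overline{\mathbf Q}$ above $\ell$. Denote by $\mathrm{red}$ the reduction map at this place, and by $\pi$ the Frobenius endomorphism of the reduced curve over $\mathbf F_\ell$. The congruence relation (cf. [G, Prop. 3.7]) is
$$\mathrm{red}(\gamma y_{m\ell})=\pi\,\mathrm{red}(\gamma y_m)\qquad(\gamma\in G_K).\tag{2.2.2}$$
Indeed, $\gamma x_{m\ell}$ occurs in the divisor $T_\ell(\gamma x_m)$. By the Eichler–Shimura congruence it reduces to the image or to the preimage of $\mathrm{red}(\gamma x_m)$ under Frobenius. These coincide, because $\mathrm{red}(\gamma x_m)$ is defined over $\mathbf F_{\ell^2}$.

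**(2.3) Proposition.** *(1) For every prime $q\nmid N$ one has $u_1y_{K,q}=(a_q-1-\eta_K(q))\,y_K$.*

*(2) Assume that $p\nmid mN\,a_p(a_p-1)(a_p-\eta_K(p))$. For each $j\ge2$ there is an integer $b_j$ prime to $p$ such that $u_m\,y_{K,mp^j}=b_j\,y_{K,m}$.*

*(3) If $V$ is irreducible over $G_{\mathbf Q}$, there is a prime $q\nmid pN$ with $p\nmid a_q-1-\eta_K(q)$.*

*Proof.* (1) Take the trace to $K$ in (2.2.1).

(2) Put $Y_j:=y_{K,mp^j}$ and $\eta:=\eta_K(p)$. Taking traces in (2.2.1) gives
$$u_mY_1=(a_p-1-\eta)Y_0,\qquad u_mY_2=a_pu_mY_1-(p-\eta)Y_0,\qquad Y_{j+1}=a_pY_j-pY_{j-1}\quad(j\ge2).$$
Hence $u_mY_j=b_jY_0$ with $b_j\equiv a_p^{\,j-2}(a_p-1)(a_p-\eta)\pmod p$ for $j\ge2$.

(3) Otherwise the Čebotarev theorem shows that the trace of $G_{\mathbf Q}$ on $V$ is $1+\eta_K$. Since $p>2=\dim V$, the Brauer–Nesbitt theorem gives $V^{ss}\simeq1\oplus\eta_K$, a contradiction. ∎

## 3. Auxiliary primes

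**(3.1)** In §3 and §4 we assume that $\rho:G_{\mathbf Q}\to GL(V)$ is irreducible. Fix a complex conjugation $\tau$. For $x$ in $V$ or in $H^1(K,V)$, put $x^\pm:=(x\pm\tau x)/2$. Both eigenspaces $V^\pm$ are lines, since $\det\rho(\tau)=-1$.

**(3.2) Lemma.** *(1) If $p$ divides $\#\rho(G_K)$, then $\rho(G_K)\supset SL(V)$.*

*(2) For every $m$ prime to $N$ one has $E(H_m)[p]=0$.*

*Proof.* (1) An element of order $p$ is a transvection. By irreducibility, one of its conjugates under $\rho(G_{\mathbf Q})$ has a different fixed line. These two transvections lie in $\rho(G_K)$ and generate $SL(V)$.

(2) If not, irreducibility gives $\mathbf Q(\mu_p)\subset\mathbf Q(V)\subset H_m$. The group $\mathrm{Gal}(H_m/\mathbf Q)$ is generated by involutions, so $p=3$. As $\rho(G_K)$ is abelian, (1) shows that $\rho(G_{\mathbf Q})\subset GL_2(\mathbf F_3)$ is a $2$-group.

The prime factors of $N$ are unramified in $H_m/\mathbf Q$, so $\mathbf Q(V)$ is unramified outside $3\infty$. It therefore contains only one quadratic field. A $2$-group with only one subgroup of index two is cyclic. Thus $\rho(G_{\mathbf Q})$ commutes with $\rho(\tau)$ and preserves $V^+$, a contradiction. ∎

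**(3.3) Admissible primes.** Fix $m>1$ prime to $N$ and put
$$F:=H_m,\qquad U:=O_K[1/pmN]^\times,\qquad M:=K(V,U^{1/p}).$$
The group $U$ is finitely generated and stable under $\tau$, so $M$ is a finite Galois extension of $\mathbf Q$.

Call a prime $\ell\nmid pmN$ *admissible* if it is unramified in $M$ and some place of $\overline{\mathbf Q}$ above $\ell$ has a Frobenius element $g=g_\ell\in G_{\mathbf Q}$ with $g|_M=\tau|_M$. The place and $g$ are regarded as part of the data.

Such an $\ell$ is inert in $K$, and $g$ acts on $V$ as $\tau$. In particular,
$$a_\ell\equiv\ell+1\equiv0\pmod p.$$
Moreover $\lambda=\ell O_K$ splits completely in $M$. Hence $G_{K_\lambda}$ acts trivially on $V$, and all elements of $U$ are $p$-th powers in $\mathbf F_\lambda^\times$.

Let $F(\ell)$ be the subextension of degree $p$ in $H_{m\ell}/F$. Choose a generator $\sigma_\ell$ of $\mathrm{Gal}(F(\ell)/F)$, and an element $t=t_\ell$ of the inertia group at the chosen place that maps to $\sigma_\ell$.

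**(3.4) Lemma.** *The extension $F(\ell)/F$ is totally ramified above $\ell$ and unramified elsewhere. All primes of $F$ dividing $pmN$ split completely in it.*

*Proof.* By 2.1, only the last assertion needs proof. Let $v\mid pmN$ be a prime of $K$. An element of the decomposition group of $v$ in $H_{m\ell}/K$ is represented by an idèle $a$ supported at $v$.

If this element fixes $F$, then $a=\alpha u$ with $\alpha\in K^\times$ and $u\in\widehat O_m^\times$. It follows that $\alpha$ is a unit away from $v$, so $\alpha\in U$. Under (2.1.1) our element corresponds to the class of $u_\lambda=\alpha^{-1}$. This is a $p$-th power, so the element fixes $F(\ell)$. ∎

**(3.5) Localisation at $\lambda$.** Let $\ell$ be admissible. The localisation $x_\lambda$ of a class $x\in H^1(K,V)$ is a homomorphism $G_{K_\lambda}\to V$. It factors through the maximal abelian quotient of exponent $p$, which is two-dimensional with basis $g^2,t$. Thus $x_\lambda$ is determined by $x(g^2)$ and $x(t)$, and it is unramified if and only if $x(t)=0$.

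We have $H^1(K_\lambda,V)=H^1(K_\lambda,\mathbf F_p)\otimes V$. The cup product on the plane $H^1(K_\lambda,\mathbf F_p)$ is alternating and non-degenerate, since $\mu_p\subset K_\lambda$. Consequently,
$$\text{if }x(t)=0,\text{ then}\qquad\langle x,y\rangle_\lambda=0\iff e\big(x(g^2),y(t)\big)=1.\tag{3.5.1}$$

The action of $\tau$ on $H^1(K,V)$ can be computed with $g$, so that $(\tau x)(h)=g\,x(g^{-1}hg)$ for $h\in G_{K_\lambda}$. Conjugation by $g$ fixes $g^2$. It inverts $t$ in the above quotient, because $\ell\equiv-1\pmod p$. Therefore
$$x^\pm(g^2)=x(g^2)^\pm,\qquad x^\pm(t)=x(t)^\mp.\tag{3.5.2}$$

**(3.6) Lemma.** *Let $x_1,x_2\in H^1(K,V)$ be non-zero eigenvectors of $\tau$. There are infinitely many admissible primes $\ell$ with $x_1(g_\ell^2)\ne0$ and $x_2(g_\ell^2)\ne0$.*

*Proof.* Let $x\ne0$ satisfy $\tau x=\varepsilon x$. By Lemma 3.2(1), the group $\rho(G_K)$ either has order prime to $p$ or contains the central element $-1$. In both cases $H^1(K(V)/K,V)=0$. So $x$ restricts to a non-zero homomorphism $G_{K(V)}\to V$. It satisfies $x(\gamma h\gamma^{-1})=\pm\gamma x(h)$ for $\gamma\in G_{\mathbf Q}$, the sign being $+$ for $\gamma\in G_K$ and $\varepsilon$ otherwise. By irreducibility, $x(G_{K(V)})=V$, and $x(G_M)$ is $0$ or $V$.

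If $x(G_M)=0$, then $V$ is a $G_K$-equivariant quotient of $\mathrm{Gal}(M/K(V))\subset\mathrm{Hom}(U,\mu_p)$. In that case $G_K$ acts on $V$ by scalars and $V^+$ is stable under $G_{\mathbf Q}$, which is impossible. Hence $x(G_M)=V$.

For $h\in G_M$ we have
$$x((\tau h)^2)=x(\tau h\tau^{-1})+x(h)=(1+\varepsilon\tau)\,x(h).$$
As $V^\varepsilon\neq0$, this vanishes only on a proper subgroup of $G_M$. No group is the union of two proper subgroups, so some $h\in G_M$ has $x_i((\tau h)^2)\ne0$ for both $i$.

The common kernel of $x_1$ and $x_2$ on $G_M$ is open and normal in $G_{\mathbf Q}$. By the Čebotarev theorem, infinitely many $\ell$ have a Frobenius element congruent to $\tau h$ modulo this kernel. ∎

## 4. Kolyvagin's descent and the main theorem

**(4.1) Derivative classes.** Keep the notation of 3.3. Let $r$ be a product of distinct admissible primes, possibly $r=1$, and let $F(r)$ be the compositum of $F$ and the $F(\ell)$ for $\ell\mid r$. By Lemma 3.4, $\mathrm{Gal}(F(r)/F)=\prod_{\ell\mid r}\langle\sigma_\ell\rangle$, and $t_\ell$ acts on $F(r)$ as $\sigma_\ell$ for $\ell\mid r$. Put
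$$z_r:=\mathrm{Tr}_{H_{mr}/F(r)}(y_{mr}),\qquad D_\ell:=\sum_{i=1}^{p-1}i\sigma_\ell^i,\qquad D_r:=\prod_{\ell\mid r}D_\ell .$$

Let $\ell\nmid r$ be admissible. Ramification at $\ell$ shows that $F(r\ell)\cap H_{mr}=F(r)$. Hence $\mathrm{Gal}(H_{mr\ell}/F(r\ell))\to\mathrm{Gal}(H_{mr}/F(r))$ is surjective, with kernel of order $(\ell+1)/p$. The relations (2.2.1) and (2.2.2) become
$$\sum_{i=0}^{p-1}\sigma_\ell^i\,z_{r\ell}=a_\ell z_r,\qquad \mathrm{red}(\gamma z_{r\ell})=\frac{\ell+1}p\,\pi\,\mathrm{red}(\gamma z_r)\quad(\gamma\in G_K).\tag{4.1.1}$$
Since $(\sigma_\ell-1)D_\ell=p-\sum_{i=0}^{p-1}\sigma_\ell^i$, we get
$$(\sigma_\ell-1)D_{r\ell}z_{r\ell}=p\Big(D_rz_{r\ell}-\frac{a_\ell}p\,D_rz_r\Big).\tag{4.1.2}$$

Thus, for every $r$, the class $\delta(D_rz_r)\in H^1(F(r),V)$ is fixed by $\mathrm{Gal}(F(r)/F)$. Lemma 3.2(2) gives $E(F(r))[p]=0$, so this class is the restriction of a unique $\kappa_r\in H^1(F,V)$. Define
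$$c_r:=\mathrm{cor}_{F/K}(\kappa_r)\in H^1(K,V);\qquad\text{then }c_1=\delta(y_{K,m}).$$

Let $R\in\mathbf Z[G_K]$ be the sum of a fixed set of representatives for $G_K/G_F$. Put $P_r:=RD_rz_r$ and choose $Q_r\in E(\overline{\mathbf Q})$ with $pQ_r=P_r$. The restriction of $c_r$ to $F(r)$ is $\delta(P_r)$. In particular, for $\gamma\in G_K$, the point $(\gamma-1)P_r$ is divisible by $p$ in $E(F(r))$, and uniquely so. The cocycle
$$\gamma\longmapsto(\gamma-1)Q_r-\frac{(\gamma-1)P_r}p\tag{4.1.3}$$
takes values in $V$ and also restricts to $\delta(P_r)$. Restriction to $F(r)$ is injective, so (4.1.3) represents $c_r$.

**(4.2) Proposition.** *(1) If $s\in S(F)$ and $v\nmid r$ is a place of $K$, then $\langle s,c_r\rangle_v=0$.*

*(2) If $\ell\nmid r$ is admissible, then $c_{r\ell}(t)=g\,c_r(g^2)$, where $t=t_\ell$ and $g=g_\ell$.*

*Proof.* (1) We may assume that $v$ is finite. By (D1) and (D3), it suffices to show that $\kappa_r$ lies in $H^1_f(F_w,V)$ for each $w\mid v$.

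If $w\mid pmN$, then $w$ splits completely in $F(r)$ by Lemma 3.4. The localisation of $\kappa_r$ is then the Kummer class of a point of $E(F_w)$. Otherwise $w$ is unramified in $F(r)$, and $\delta(D_rz_r)$ is unramified above $w$ by (D2). So $\kappa_r$ is unramified at $w$, and (D2) applies again.

(2) Reduction at the chosen place is injective on $V$ and turns $g$ into $\pi$. The element $g^2$ fixes $F(r)$, because $\lambda$ splits completely in $H_{mr}$. So (4.1.3) gives
$$\mathrm{red}\,c_r(g^2)=(\pi^2-1)\,\mathrm{red}\,Q_r .$$
Next, $\mathrm{red}((t-1)Q_{r\ell})=0$, and (4.1.2) gives $(t-1)P_{r\ell}/p=RD_rz_{r\ell}-(a_\ell/p)P_r$. Using (4.1.1) we obtain
$$\mathrm{red}\,c_{r\ell}(t)=\Big(\frac{a_\ell}p-\frac{\ell+1}p\,\pi\Big)\mathrm{red}\,P_r=\big(a_\ell-(\ell+1)\pi\big)\,\mathrm{red}\,Q_r .$$
The relation $\pi^2-a_\ell\pi+\ell=0$ yields $\pi\,(a_\ell-(\ell+1)\pi)=-\ell\,(\pi^2-1)$. Hence $g\,c_{r\ell}(t)=-\ell\,c_r(g^2)=c_r(g^2)$. Finally, $g^2$ acts trivially on $V$. ∎

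**(4.3) Proposition.** *If $m>1$ and $y_{K,m}\notin pE(K)$, then $\dim S(H_m)\le1$.*

*Proof.* The group $S:=S(F)$ is stable under $\tau$, so $S=S^+\oplus S^-$. Its elements are unramified at every admissible $\lambda$, by (D2), because $\lambda$ splits completely in $F$. For a sign $\nu$, Proposition 4.2(2) and (3.5.2) give
$$c_{r\ell}^{-\nu}(t)=c_{r\ell}(t)^\nu=\nu\,c_r^\nu(g^2).\tag{4.3.1}$$

*Claim. If $c_r^\nu\ne0$, and if $s\in S^{-\nu}$ has trivial localisation at all primes dividing $r$, then $s=0$.*

Suppose that $s\ne0$. Lemma 3.6 provides an admissible $\ell\nmid r$ with $s(g^2)\ne0$ and $c_r^\nu(g^2)\ne0$. The vector $s(g^2)$ spans $V^{-\nu}$, while $c_{r\ell}(t)$ has a non-zero component in $V^\nu$ by (4.3.1). These two vectors are independent, so $\langle s,c_{r\ell}\rangle_\lambda\ne0$ by (3.5.1).

All other local pairings of $s$ and $c_{r\ell}$ vanish: at $v\mid r$ by assumption, and at $v\nmid r\ell$ by Proposition 4.2(1). This contradicts (D3) and proves the claim.

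Since $c_1=\delta(y_{K,m})\ne0$, there is a sign $\varepsilon$ with $c_1^\varepsilon\ne0$. The claim for $r=1$ gives $S^{-\varepsilon}=0$.

By Lemma 3.6, choose an admissible $\ell$ with $c_1^\varepsilon(g_\ell^2)\ne0$. Then $c_\ell^{-\varepsilon}\ne0$ by (4.3.1). The claim for $r=\ell$ and $\nu=-\varepsilon$ shows that $s\mapsto s(g_\ell^2)$ embeds $S^\varepsilon$ in the line $V^\varepsilon$. ∎

**(4.4) Theorem.** *Assume that $V$ is irreducible over $G_{\mathbf Q}$, that $m\geq1$ is prime to $N$ and that $y_{K,m}\notin pE(K)$. If $K\subset L\subset H_m$ and $[L:K]$ is a power of $p$, then $\mathrm{Sha}(E/L)[p^\infty]=0$ and $E(L)\otimes\mathbf Z_p$ is free over $\mathbf Z_p[\mathrm{Gal}(L/K)]$ with basis $\mathrm{Tr}_{H_m/L}(y_m)$.*

*Proof.* We have $E(K)[p]=0$ by Lemma 3.2(2). By Proposition 1.3 it is enough to show that $\dim S(L)\le1$.

For $m>1$ this follows from $S(L)\subset S(H_m)$ and Proposition 4.3. For $m=1$, take $q$ as in Proposition 2.3(3). Then $y_{K,q}\notin pE(K)$ by Proposition 2.3(1), and we use $S(L)\subset S(H_q)$ instead. ∎

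**(4.5) Theorem.** *Assume that $V$ is irreducible over $G_{\mathbf Q}$, that $p\nmid N\,a_p(a_p-1)(a_p-\eta_K(p))$, and that $y_{K,m}\notin pE(K)$ for some $m$ prime to $pN$. Then both conclusions of Theorem 0.3 hold, with $\mathrm{Tr}_{H_{mp^j}/K_n}(y_{mp^j})$ as the basis in (2).*

*Proof.* Let $j\ge2$ be such that $K_n\subset H_{p^j}$. By Proposition 2.3(2), $y_{K,mp^j}\notin pE(K)$. Theorem 4.4, applied to the conductor $mp^j$ and to $L=K_n$, gives conclusion (2) and the vanishing of $\mathrm{Sha}(E/K_n)[p^\infty]$. Conclusion (1) follows from Proposition 1.4. ∎

**(4.6) Corollary.** *Let $K=\mathbf Q(\sqrt{-3})$ and $p=3$, and assume that $E[3]$ is irreducible over $G_{\mathbf Q}$. Then $y_K\in3E(K)$. Assume further that $y_K\notin9E(K)$.*

*(1) We have $\mathrm{Sha}(E/K)[3^\infty]=0$ and $E(K)\otimes\mathbf Z_3\simeq\mathbf Z_3$, and $y_K$ generates the submodule of index $3$.*

*(2) If $3\nmid a_3(a_3-1)$, then the conclusions of Theorem 4.5 hold with $m=q$, for any prime $q\nmid3N$ such that $3\nmid a_q-1-\eta_K(q)$.*

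*Proof.* Here $u_1=3$, $\eta_K(3)=0$ and $3\nmid N$. A prime $q$ as in (2) exists by Proposition 2.3(3). For any such $q$ we have $3y_{K,q}=b\,y_K$ with $3\nmid b$, by Proposition 2.3(1). Hence $y_K\in3E(K)$, and $y_K\notin9E(K)$ implies $y_{K,q}\notin3E(K)$. Now apply Theorem 4.4 (with $L=K$) and Theorem 4.5, both with $m=q$. ∎

## 5. Results without the irreducibility assumption

**(5.1) Lemma.** *If $p\nmid N\,a_p(a_p-1)(a_p-\eta_K(p))\,c_{\rm Tam}(E/\mathbf Q)$, then $S(K_n)=\mathrm{Sel}_p(E/K)$ for all $n$.*

*Proof.* Let $L=K_n$, and let $w\mid v$ be finite places of $L$ and $K$. Let $x\in H^1(K_v,V)$ restrict to an element of $H^1_f(L_w,V)$. We must show that $x\in H^1_f(K_v,V)$.

Suppose that $v\nmid p$. Then $L_w/K_v$ is unramified, so the image of $x$ in $H^1(K_v,E)[p]$ lies in $H^1(K_v^{ur}/K_v,E)$. The order of the latter group is the Tamagawa factor of $E/K_v$ [Mi, I, Prop. 3.8]. It is prime to $p$, because the bad primes split in $K$. So the image of $x$ vanishes.

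Suppose that $v\mid p$. The reduction $\widetilde E$ is ordinary, so $V':=\widetilde E[p]$ is the quotient of $V$ by a line. Modulo $p$, the number of points of $\widetilde E$ over the residue field of $v$ is $(1-a_p)(1+a_p)$ if $p$ is inert, and $1-a_p$ otherwise. Thus $H^0(K_v,V')=0$. Since $L_w/K_v$ is a $p$-extension, $H^0(L_w,V')=0$ as well. We claim that
$$H^1_f(k,V)=\mathrm{Ker}\big(H^1(k,V)\to H^1(k,V')\big)\qquad(k=K_v,\ L_w).$$
The inclusion $\subset$ holds because the group of points of $\widetilde E$ over the residue field of $k$ has order prime to $p$, and so is $p$-divisible. The right-hand side comes from a line in $V$, so it is isotropic for the local pairing. Equality follows from (D1).

Finally, $H^1(K_v,V')\to H^1(L_w,V')$ is injective, since $H^0(L_w,V')=0$. Hence $x\in H^1_f(K_v,V)$. ∎

**(5.2) Theorem.** *Assume that $E(K)[p]=0$, $\mathrm{rk}\,E(K)=1$ and $\mathrm{Sha}(E/K)[p^\infty]=0$, and that the hypothesis of Lemma 5.1 holds.*

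*(1) If $y_{K,m}\notin pE(K)$ for some $m$ prime to $pN$, then the conclusions of Theorem 4.5 hold.*

*(2) If $y_K$ has infinite order, then conclusion (1) of Theorem 0.3 holds for $L=K_\infty$.*

*Proof.* By (1.1.1) and Lemma 5.1, $\dim S(K_n)=1$ for all $n$. Part (1) follows from Propositions 2.3(2), 1.3 and 1.4, exactly as in 4.5.

For (2), put $A_n:=E(K_n)\otimes\mathbf Z_p$. These modules are torsion-free, and $A_n/p\to A_{n+1}/p$ is injective. If $A_n$ and $A_{n+1}$ have the same rank, they are therefore equal, and then
$$\mathrm{Tr}_{K_{n+1}/K}(A_{n+1})=p\,\mathrm{Tr}_{K_n/K}(A_n).$$
The groups $\mathrm{Tr}_{K_n/K}(A_n)$ form a decreasing chain in $A_0\simeq\mathbf Z_p$. All of them contain $y_K\ne0$, by Proposition 2.3(2). The displayed equality can thus hold for only finitely many $n$. So the ranks are unbounded and $E(K_\infty)/p$ is infinite.

Let $\Gamma:=\mathrm{Gal}(K_\infty/K)$ and $\Lambda:=\mathbf Z_p[[\Gamma]]$. By Proposition 1.3, $\mathrm{Sel}_p(E/K_\infty)^\Gamma$ is one-dimensional. By Nakayama's lemma, the dual of $\mathrm{Sel}_p(E/K_\infty)$ is cyclic over $\Lambda/p\simeq\mathbf F_p[[T]]$. The dual of $E(K_\infty)/p$ is an infinite quotient of it, whereas all proper quotients of $\mathbf F_p[[T]]$ are finite. Hence $E(K_\infty)/p=\mathrm{Sel}_p(E/K_\infty)$, with dual $\Lambda/p$. In particular $\mathrm{Sha}(E/K_\infty)[p^\infty]=0$.

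The dual $X$ of the divisible group $E(K_\infty)\otimes\mathbf Q_p/\mathbf Z_p$ has no $p$-torsion, and $X/p\simeq\Lambda/p$. So $X\simeq\Lambda/J$ with $J\subset p\Lambda$ and $J\cap p\Lambda=pJ$. This forces $J=0$. ∎
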